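\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\title{On an elementary proof of attenuated tensor tomography\\ on simple surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the attenuated ray transform on a simple surface has only its natural kernel on integrands of finite degree. Earlier proofs use holomorphic integrating factors for prescribed attenuations, whose existence comes from microlocal analysis. We replace them by one explicit first integral of the geodesic flow with strictly subharmonic fiber average. A single energy identity then covers all degrees and all complex attenuations.
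\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a compact, connected Riemannian surface whose boundary is strictly convex, with outer unit normal $\nu$. On the unit tangent bundle $SM$, write $\varphi_t$ for the geodesic flow and $X$ for its generator. The geodesic with initial data $z=(x,v)\in SM$ is denoted by $\gamma_z$, and its exit time by $\tau(z)$. We always assume that $M$ is \emph{non-trapping}, that is, $\tau<\infty$. If in addition there are no conjugate points, $M$ is called \emph{simple}. Geodesics enter $M$ through
\[
\partial_+SM=\{(x,v)\in SM:\ x\in\partial M,\ g(v,\nu)\le 0\}.
\]
For $a\in C^\infty(M,\Cm)$, the attenuated ray transform of $f\in C^\infty(SM)$ is the function on $\partial_+SM$ given by
\[
I_af(z)=\int_0^{\tau(z)}(w_af)(\varphi_t z)\,dt,
\qquad
w_a(z)=\exp\Big(-\int_0^{\tau(z)}a(\gamma_z(s))\,ds\Big).
\]
Since $X(w_ap)=w_a(X+a)p$, this transform annihilates $(X+a)p$ whenever $p|_{\partial SM}=0$. The attenuated tensor tomography problem is to show that, if $f$ is polynomial in $v$ and $I_af=0$, then $f$ has this form with $p$ a polynomial of lower degree.

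For $a=0$ on simple surfaces, the case of functions goes back to Mukhometov \cite{Mu}, and tensors of every order were treated by Paternain, Salo and Uhlmann \cite{PSU13}. Their argument builds on \cite{PSU12}. One multiplies the transport equation by a fiberwise holomorphic function, so as to introduce a unitary connection whose large curvature dominates the Pestov identity.

For $a\ne0$, functions and one-forms were treated by Salo and Uhlmann \cite{SU}; see also the preprint \cite{ATT} on tensors. The statement for general degree that we consider is Theorem 1 of Krishnan, Mishra and Monard \cite{KMM}, who give two proofs. The first uses a gauge decomposition, special invariant functions and the inversion formulas of \cite{AMU}. The second, which they credit to a referee, removes $a$ by a holomorphic integrating factor and then quotes \cite{PSU13}. Paternain and Salo \cite{PS20} found another way to deal with complex, and even matrix, attenuations, by reducing them to the unitary case of \cite{PSU12}.

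All of these proofs for $a\neq 0$, as well as those of \cite{PSU12,PSU13}, need holomorphic solutions of $X\omega=A$ for a \emph{prescribed} function or one-form $A$. Such solutions come from a surjectivity theorem for an adjoint ray transform \cite{PU,SU}. That theorem rests in turn on the analysis of the normal operator as an elliptic pseudodifferential operator, and on injectivity in low degree. The same scheme is followed in the recent work \cite{EG} on asymptotically hyperbolic surfaces. The Carleman estimates of \cite{PS18} avoid it, but require negative curvature.

The observation behind this article is that nothing needs to be prescribed. The energy method only asks for \emph{some} connection with curvature of one sign that has an integrating factor, and one can be written down by exponentiating a first integral without critical points. We also shift the vertical vector field in the Pestov identity by a half-integer. This treats every degree at once and avoids the iterations over Fourier modes in \cite{PSU12} and in the first proof of \cite{PSU13}. The resulting proof uses no microlocal analysis, no elliptic theory and no earlier injectivity theorem. Its only inputs are the textbook facts recalled in Section \ref{sec:prelim}. Like the second proof in \cite{KMM}, it does not provide a reconstruction procedure.

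\section{Statement of the main results}\label{sec:main}

\subsection{Attenuated tensor tomography}

Write $u=\sum_{k\in\Zm}u_k$ for the Fourier series of $u\in C^\infty(SM)$ on the tangent circles, so that $u_0$ is the fiber average. We say that $u$ has \emph{degree $m$} if it is smooth and $u_k=0$ for $|k|>m$. In particular, degree $-1$ means $u=0$.

\begin{theorem}[{\cite[Theorem 1]{KMM}}]\label{thm:main}
Let $(M,g)$ be a simple surface, $a\in C^\infty(M,\Cm)$ and $m\ge0$. If $f$ has degree $m$ and $I_af=0$, then $f=Xp+ap$ for some $p$ of degree $m-1$ with $p|_{\partial SM}=0$.
\end{theorem}

For $a=0$, this contains the solenoidal injectivity theorem of \cite{PSU13}. We deduce Theorem \ref{thm:main} from the next two results.

\subsection{Subharmonic first integrals}

The first result takes the place of the surjectivity theorem, and allows conjugate points. Here $\Delta=\operatorname{div}\operatorname{grad}$ is the Laplacian of $M$.

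\begin{theorem}\label{thm:h}
On any non-trapping surface with strictly convex boundary, there is $h\in C^\infty(SM,\Rm)$, even in $v$, such that $Xh=0$ on $SM$ and $\Delta h_0>0$ on $M$.
\end{theorem}

\subsection{A vanishing theorem}

The second result concerns purely imaginary attenuations. Let $K$ be the Gaussian curvature and $X_\perp$ the horizontal vector field orthogonal to $X$, see Section \ref{sec:prelim}. Given $\alpha,\beta\in C^\infty(M,\Rm)$, set
\begin{equation}\label{eq:P}
P=X+i\alpha-i(X_\perp\beta),
\end{equation}
where the last two terms act by multiplication.

\begin{theorem}\label{thm:vanish}
Let $(M,g)$ be simple and $m\in\Zm$, and assume that
\begin{equation}\label{eq:pos}
\Delta\beta>(m-\tfrac12)K+\|d\alpha\|_\infty+\|\alpha\|_\infty^2\qquad\text{on }M.
\end{equation}
If $u\in C^\infty(SM)$ vanishes on $\partial SM$ and $(Pu)_k=0$ for all $k>m$, then $u_k=0$ for all $k\ge m$.
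\end{theorem}

To prove Theorem \ref{thm:main}, we conjugate $X+a$ to the form \eqref{eq:P}. Theorem \ref{thm:h} lets us make $\Delta\beta$ as large as we like without changing $\alpha$.

The use of large curvature and of truncated Fourier series is taken from \cite{PSU12,PSU13}, and the conjugation is the scalar case of \cite[Lemma 5.2]{PS20}. To our knowledge, Theorem \ref{thm:h} and the half-integer shift used for Theorem \ref{thm:vanish} are new.

\paragraph{Outline.} Section \ref{sec:prelim} fixes notation and proves two standard lemmas. Theorems \ref{thm:h} and \ref{thm:vanish} are proved in Sections \ref{sec:h} and \ref{sec:vanish}, and are combined in Section \ref{sec:ATT} to give Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The facts recalled here without proof can be found in \cite{PSU23}. The surface $M$ is a disk, and we fix an orientation. Let $V$ generate the rotation of the fibers of $SM$. The frame $X,X_\perp,V$ satisfies
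\begin{equation}\label{eq:structure}
[X,V]=X_\perp,\qquad [V,X_\perp]=X,\qquad [X,X_\perp]=-KV,
\end{equation}
and its three fields preserve the Liouville measure. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(SM)$.

The mode $u_k$ lies in $\Lambda_k=\{u\in C^\infty(SM):Vu=iku\}$. These spaces are mutually orthogonal, and $\Lambda_0=C^\infty(M)$. Truncating a Fourier series preserves both smoothness and vanishing on $\partial SM$. The operators $\eta_\pm=\frac12(X\pm iX_\perp)$ of \cite{GK} map $\Lambda_k$ to $\Lambda_{k\pm1}$. For $\beta\in C^\infty(M,\Rm)$ one has
\begin{equation}\label{eq:base}
VX\beta=-X_\perp\beta,\qquad VX_\perp\beta=X\beta,\qquad
(X^2+X_\perp^2)\beta=\Delta\beta,\qquad |\eta_\pm\beta|=\tfrac12|d\beta|.
\end{equation}

We place $M$ in the interior of a slightly larger non-trapping surface $M_1$ with strictly convex boundary. Geodesics issued from interior points of $M_1$ meet $\partial M_1$ transversally, so the exit time $\tau_1$ of $M_1$ is smooth near $SM$. After extending $a$ smoothly to $M_1$, we obtain
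\begin{equation}\label{eq:B}
B(z)=-\int_0^{\tau_1(z)}a(\gamma_z(s))\,ds,\qquad B\in C^\infty(SM),\qquad XB=a.
\end{equation}

The next two lemmas are known, see \cite[Lemma 6.5 and Proposition 5.2]{PSU12}. The first is the only place where we use the absence of conjugate points.

\begin{lemma}\label{lem:index}
Let $M$ be simple and $q\in C^\infty(SM,\Rm)$. If $\psi\in C^\infty(SM)$ vanishes on $\partial SM$, then $\|(X+iq)\psi\|^2\ge\ip{K\psi}{\psi}$.
\end{lemma}

\begin{proof}
For $z\in\partial_+SM$, the function $y(t)=\exp\big(i\int_0^tq(\varphi_sz)\,ds\big)\psi(\varphi_tz)$ vanishes at $t=0$ and $t=\tau(z)$. It satisfies $|y|=|\psi|$ and $|\dot y|=|(X+iq)\psi|$ along the orbit. Without conjugate points the index form is nonnegative, that is, $\int_0^{\tau(z)}(|\dot y|^2-K|y|^2)\,dt\ge0$. Now integrate over $z$ with Santal\'o's formula,
\[
\int_{SM}F=\int_{\partial_+SM}|g(v,\nu)|\int_0^{\tau(z)}F(\varphi_tz)\,dt\,dz. \qedhere
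\]
\end{proof}

\begin{lemma}\label{lem:smooth}
If $f\in C^\infty(SM)$ and $I_af=0$, then there is $p\in C^\infty(SM)$ with $(X+a)p=f$ and $p|_{\partial SM}=0$.
\end{lemma}

\begin{proof}
Extend $F=e^Bf$ smoothly to $SM_1$, and put
\[
G(z,t)=\int_0^tF(\varphi_sz)\,ds,\qquad U(z)=G(z,\tau(z)).
\]
The ratio $w_a/e^B$ is constant along each geodesic, so $F$ integrates to zero over every maximal geodesic of $M$. Hence $U|_{\partial SM}=0$ and $XU=-F$. It remains to show that $U$ is smooth, for then $p=-e^{-B}U$ is the required function.

Near a vector not tangent to $\partial M$, the function $\tau$ is smooth by transversality. Let $z_0$ be tangent to $\partial M$, and let $\rho$ be a boundary defining function with $M=\{\rho\ge0\}$. By strict convexity, $t\mapsto\rho(\gamma_{z_0}(t))$ has a nondegenerate maximum at $t=0$. The Morse lemma with parameters gives a smooth change of variable $t=t(z,y)$ near $(z_0,0)$ such that
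\[
\rho(\gamma_z(t))=\mu(z)-y^2,
\]
where $\mu$ is smooth and $\mu(z_0)=0$. For $z\in SM$ near $z_0$ we have $\mu(z)\ge0$, strictly so in the interior, and the entry and exit times of $\gamma_z$ are $t(z,\pm\sqrt{\mu(z)})$. Since $F$ has integral zero between them, $G(z,\cdot)$ takes the same value at both. Therefore
\[
U(z)=H\big(z,\sqrt{\mu(z)}\big),\qquad H(z,y)=\tfrac12\big[G(z,t(z,y))+G(z,t(z,-y))\big],
\]
with $H$ smooth and even in $y$. In the interior, $\partial_{z_j}U$ is again of this form, with $H$ replaced by the smooth even function $\partial_{z_j}H+\frac12(\partial_{z_j}\mu)\,y^{-1}\partial_yH$. By induction, all derivatives of $U$ extend continuously to the boundary. (This last step is Whitney's argument for even functions \cite{Wh}.)
\end{proof}

\section{Subharmonic first integrals -- proof of Theorem \ref{thm:h}}\label{sec:h}

We apply the classical convexification $\sigma\mapsto e^{N\sigma}$, familiar from the Hopf lemma and from Carleman estimates, to the sine of the exit angle.

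\begin{proof}[Proof of Theorem \ref{thm:h}]
Consider the exit map $z\mapsto\varphi_{\tau_1(z)}(z)$, from $SM$ to $\partial SM_1$. It is constant along orbits. It is also a submersion, because $X$ is transversal to $\partial SM_1$ at the exit points, so that exit point and exit time are local coordinates.

Let $T$ be a unit tangent field along $\partial M_1$. On $\partial SM_1$, the function $(x,v)\mapsto g(v,T)$ has vertical derivative $\pm g(v,\nu)$, which is nonzero at the exit points. Its composition with the exit map is therefore a function $\sigma\in C^\infty(SM,\Rm)$ with
\[
X\sigma=0,\qquad |d\sigma|^2:=(X\sigma)^2+(X_\perp\sigma)^2+(V\sigma)^2>0 .
\]
Let $L=X^2+X_\perp^2+V^2$. Since $SM$ is compact, for $N$ large we have
\[
Le^{N\sigma}=Ne^{N\sigma}\big(N|d\sigma|^2+L\sigma\big)>0\qquad\text{on }SM.
\]
The operator $L=2(\eta_+\eta_-+\eta_-\eta_+)+V^2$ preserves each $\Lambda_k$, and it equals $\Delta$ on $\Lambda_0$. Averaging over the fibers thus gives
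\[
\Delta\big((e^{N\sigma})_0\big)=(Le^{N\sigma})_0>0.
\]
Take $h$ to be the even part of $e^{N\sigma}$. It has the same fiber average, and $Xh=0$ because $X$ exchanges even and odd functions.
\end{proof}

\section{The energy identity -- proof of Theorem \ref{thm:vanish}}\label{sec:vanish}

For $c=0$, the following is the scalar Pestov identity with connection and Higgs field of \cite{PSU12}. We derive it by the commutator method of \cite[Section 3]{PSU13}.

\begin{lemma}\label{lem:pestov}
Let $P$ be given by \eqref{eq:P}, let $c\in\Rm$, and set
\[
W=V-ic,\qquad \kappa=\Delta\beta-cK-X_\perp\alpha .
\]
Then every $\psi\in C^\infty(SM)$ vanishing on $\partial SM$ satisfies
\begin{equation}\label{eq:pestov}
\|WP\psi\|^2=\|PW\psi\|^2-\ip{KW\psi}{W\psi}+\|P\psi\|^2-\ip{P\psi}{i\alpha\psi}+\ip{i\kappa\psi}{W\psi}.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:structure} and \eqref{eq:base},
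\[
Q:=[P,W]=X_\perp+i(X\beta),\qquad [W,Q]=P-i\alpha,\qquad [P,Q]=-KW+i\kappa .
\]
Substituting $PW=WP+Q$, we find
\[
PW^2P-WP^2W=QWP-WPQ=-W[P,Q]-[W,Q]P .
\]
Apply this to $\psi$ and pair with $\psi$. The operator $W$ is skew-symmetric. So are $P$ and $P-i\alpha$, provided that one of the two functions in the pairing vanishes on $\partial SM$. Both $\psi$ and $W\psi$ vanish there, so
\[
\|WP\psi\|^2-\|PW\psi\|^2=\ip{(-KW+i\kappa)\psi}{W\psi}+\ip{P\psi}{(P-i\alpha)\psi},
\]
which is \eqref{eq:pestov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Set
\[
\psi=\sum_{k\ge m}u_k,\qquad c=m-\tfrac12,\qquad \lambda_k=k-c,\qquad E=\sum_{k\ge m}\lambda_k\|\psi_k\|^2 .
\]
Then $W=i\lambda_k$ on $\Lambda_k$. Also $\|\psi\|^2\le2E$, since $\lambda_k\ge\frac12$ for $k\ge m$.

The operator $P$ changes frequencies by at most one. Hence $(P\psi)_k=(Pu)_k=0$ for $k>m$, and $(P\psi)_k=0$ for $k<m-1$. On the two remaining modes, $W$ acts as $\pm i/2$, so
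\[
\|WP\psi\|^2=\tfrac14\|P\psi\|^2 .
\]
Insert this in \eqref{eq:pestov}, take real parts, and apply Lemma \ref{lem:index} to $W\psi$. The result is
\begin{equation}\label{eq:ineq}
0\ge\tfrac34\|P\psi\|^2-\re\ip{P\psi}{i\alpha\psi}+\re\sum_{k\ge m}\lambda_k\ip{\kappa\psi}{\psi_k}.
\end{equation}

Two terms in \eqref{eq:ineq} involve $\alpha$. For the first,
\[
|\ip{P\psi}{i\alpha\psi}|\le\tfrac34\|P\psi\|^2+\tfrac13\|\alpha\|_\infty^2\|\psi\|^2\le\tfrac34\|P\psi\|^2+\|\alpha\|_\infty^2E .
\]
For the second, $X_\perp\alpha$ has only the modes $\pm1$, each of modulus $\frac12|d\alpha|$. Thus
\begin{align*}
\sum_{k\ge m}\lambda_k|\ip{(X_\perp\alpha)\psi}{\psi_k}|
&\le\tfrac12\|d\alpha\|_\infty\sum_{k\ge m}(\lambda_k+\lambda_{k+1})\|\psi_k\|\,\|\psi_{k+1}\|\\
&\le\tfrac14\|d\alpha\|_\infty\sum_{k\ge m}(\lambda_k+\lambda_{k+1})\big(\|\psi_k\|^2+\|\psi_{k+1}\|^2\big)
=\|d\alpha\|_\infty E ,
\end{align*}
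because $\|\psi_k\|^2$ has total coefficient $4\lambda_k$ in the last sum, for every $k\ge m$.

The rest of $\kappa$ is $\Delta\beta-cK$. This is a function on $M$, so it does not mix modes, and \eqref{eq:ineq} yields
\[
0\ge\Big(\min_M(\Delta\beta-cK)-\|d\alpha\|_\infty-\|\alpha\|_\infty^2\Big)E .
\]
By \eqref{eq:pos} we get $E=0$, and so $\psi=0$.
\end{proof}

\section{Attenuated transforms -- proof of Theorem \ref{thm:main}}\label{sec:ATT}

We first remove the positivity assumption from Theorem \ref{thm:vanish}.

\begin{lemma}\label{lem:onesided}
Let $M$ be simple, $a\in C^\infty(M,\Cm)$ and $m\in\Zm$. Suppose that $p\in C^\infty(SM)$ vanishes on $\partial SM$, and that $f=(X+a)p$ has $f_k=0$ for all $k>m$. Then $p_k=0$ for all $k\ge m$.
\end{lemma}

\begin{proof}
With $B$ as in \eqref{eq:B}, $h$ as in Theorem \ref{thm:h} and $s>0$, define
\[
b=\re B+sh,\qquad \omega=b_0+2\sum_{k<0}b_k .
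\]
Then $b$ is real, $\re\omega=b$, and $Xb=\re a\in\Lambda_0$. In particular, $\eta_+b_{k-1}+\eta_-b_{k+1}=0$ for $k\ne0$. It follows that $X\omega$ has only three modes,
\[
(X\omega)_1=\eta_+b_0,\qquad (X\omega)_0=2\eta_+b_{-1},\qquad (X\omega)_{-1}=\eta_-b_0+2\eta_+b_{-2}=-\eta_-b_0 .
\]
(This computation is an instance of the commutator formula of \cite{PU}.) Since $\eta_+-\eta_-=iX_\perp$, we obtain
\[
a-X\omega=i\alpha-iX_\perp\beta,\qquad\text{where}\quad i\alpha:=a-2\eta_+b_{-1}\in C^\infty(M),\quad \beta:=b_0 .
\]
The left-hand side has real part $\re a-Xb=0$, and $\beta$ is real, so $\alpha$ is real as well. With $P$ given by \eqref{eq:P}, we therefore have
\[
P(e^\omega p)=e^\omega(X+a)p=e^\omega f .
\]

Because $h$ is even, $b_{-1}$ and hence $\alpha$ do not depend on $s$. On the other hand,
\[
\Delta\beta=\Delta(\re B)_0+s\,\Delta h_0,\qquad \min_M\Delta h_0>0.
\]
We may thus fix $s$ so large that \eqref{eq:pos} holds.

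Since $\omega$ has no positive modes, neither do $e^{\pm\omega}$, as their power series show. Multiplication by $e^{\pm\omega}$ therefore never raises frequencies. In particular $(e^\omega f)_k=0$ for $k>m$, and Theorem \ref{thm:vanish} gives $(e^\omega p)_k=0$ for $k\ge m$. Multiplying by $e^{-\omega}$, we conclude that $p_k=0$ for $k\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:smooth} provides a smooth $p$ with $f=(X+a)p$ and $p|_{\partial SM}=0$. By Lemma \ref{lem:onesided}, $p_k=0$ for $k\ge m$. The same lemma, applied to $(X+\bar a)\bar p=\bar f$, shows that $p_k=0$ for $k\le-m$. Hence $p$ has degree $m-1$.
\end{proof}

\begin{remark}\upshape
The uniqueness statements of \cite[Theorem 5(i)]{KMM}, on moment and transverse transforms on simple surfaces, also follow.

For moments, let $f$ have degree $m$ with $I_a[\tau^kf]=0$ for $0\le k\le m$, and write $f=(X+a)p$ as in Theorem \ref{thm:main}. As in \cite{KMM}, integration by parts gives $I_a[\tau^{k+1}f]=(k+1)I_a[\tau^kp]$. Induction on $m$ then shows that $p=0$, so $f=0$.

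For transverse transforms, let $F$ be a symmetric $m$-tensor such that $I_a$ annihilates the functions $F(v^{m-k}\otimes(v^\perp)^k)$, $0\le k\le m$, where $v^\perp$ is the rotation of $v$ by $\pi/2$. Writing $v=\frac12(v-iv^\perp)+\frac12(v+iv^\perp)$ shows that each Fourier mode $f\in\Lambda_j$ of $F(v,\dots,v)$ is a combination of these functions with constant coefficients. Thus $I_af=0$, and $f=(X+a)p$ as in Lemma \ref{lem:smooth}. Lemma \ref{lem:onesided} and its complex conjugate give $p_k=0$ for $k\ge j$ and for $k\le j$. So every mode $f$ vanishes, and $F=0$.
\end{remark}

\end{document}
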